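\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\eps{\varepsilon}
\renewcommand\d{\partial}
\newcommand\R{\mathbf R}
\newcommand\T{\mathbf T}
\newcommand\bE{\mathbf E}
\newcommand\bP{\mathbf P}
\newcommand\bQ{\mathbf Q}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cW{\mathcal W}
\newcommand\un{\underline n}
\newcommand\tV{\widetilde V}
\newcommand\ini{\mathrm{in}}
\DeclareMathOperator{\Div}{div}

\title[Nonlinear anisotropic Boltzmann-Gibbs approximation]
{Nonlinear validity of the anisotropic Boltzmann-Gibbs approximation
for strongly magnetized plasmas}
\author{Claude}
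\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herda and Rodrigues formally derived two nonlinear guiding-center models from
the three-dimensional Vlasov-Poisson-Fokker-Planck system with a strong uniform
magnetic field. We show that both models have global strong solutions, and we
justify both on every bounded time interval. When the scaled collision frequency
is of order one or larger, the smooth initial datum may be large and far from
local equilibrium, provided that each field line carries some mass. The initial
layer decays exponentially, and the resulting rate of convergence in mean square
over time is optimal. When the collision frequency tends to zero we treat
prepared data.

\smallskip
\noindent\textsc{MSC subject classifications:} 35Q83, 35Q84, 35B25, 82D10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a strongly magnetized plasma, collisions equilibrate each field line long
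before they carry particles from one line to another. The density should
therefore obey the Boltzmann-Gibbs law on each line separately, with a
normalization that is advected by an electric drift. Herda and Rodrigues
\cite{HR} derived this reduction formally for two kinds of self-consistent
coupling. They proved it for a prescribed electric field, and singled out the
self-consistent case as the main question left open by their analysis.

This paper addresses that question. A general initial datum is far from the
reduced description, so the solution first goes through a fast nonlinear
relaxation of large amplitude. Our main task is to show that this stage forgets
everything except the mass carried by each field line.

\subsection{The kinetic model and its approximation}

We write $x=(x_\perp,z)\in\T^2\times\T$, where $\T=\R/\mathbf Z$, and
$v=(v_\perp,w)\in\R^2\times\R$. We set $v^\perp=(-v_2,v_1,0)$ and
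$\nabla^\perp=(-\d_1,\d_2)\circ\iota$, where $\iota$ exchanges the two indices;
that is, $\nabla^\perp k=(-\d_2k,\d_1k)$. Fix a sign $\sigma$, a Debye length
$\delta>0$ and $\alpha\in(-1,1)$. For $\eps\in(0,1)$ the distribution function
solves
\begin{equation}\label{e:VFP}
\eps\,\d_tf^\eps+v\cdot\nabla_xf^\eps-\nabla V^\eps\cdot\nabla_vf^\eps
-\frac\sigma\eps\,v^\perp\cdot\nabla_vf^\eps
=\nu\,\Div_v(vf^\eps+\nabla_vf^\eps),\qquad\nu=\eps^{-\alpha}.
\end{equation}
Here $V^\eps=V[n^\eps]$ and $n^\eps=\int f^\eps dv$. For a probability density
$n$ on $\T^3$, we denote by $V[n]$ the zero-mean solution of
\begin{equation}\label{e:Poisson}
-\delta^2\Delta V=n-b[n],\qquad
b[n]=\begin{cases}\un(t,\cdot)&\text{(light species)},\\[2pt]
e^V/\int_{\T^3}e^V&\text{(heavy species)}.\end{cases}
\end{equation}
The background $\un\ge0$ is smooth, with bounded derivatives and mean one. These
are the two nonlinear systems of \cite{HR}, written for $V=\sigma\phi$, where
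$\phi$ is the electric potential. All our statements cover both.

Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. The expected limit of $f^\eps$ is
$\rho M$, where
\begin{equation}\label{e:limit}
\begin{gathered}
\d_tN+\sigma\Div_{x_\perp}(N\,\nabla^\perp\tV)=0,\qquad N(0,\cdot)=N^\ini,\\
\rho=N(t,x_\perp)\,e^{\tV-V},\qquad\tV=-\ln\int_\T e^{-V}dz,\qquad V=V[\rho].
\end{gathered}
\end{equation}
We measure the error by the relative free energy
\[
\cH^\eps(t)=\iint f^\eps\ln\frac{f^\eps}{\rho M}\,dx\,dv+\cW(n^\eps|\rho),
\]
where
\[
\cW(n|\bar n)=\frac{\delta^2}2\|\nabla(V[n]-V[\bar n])\|_{L^2}^2
+\int b[n]\ln\frac{b[n]}{b[\bar n]}\,dx .
\]
The last integral is absent for light species. By the Pinsker and Poincar\'e
inequalities, $\cH^\eps$ controls
$\|f^\eps-\rho M\|_{L^1}^2+\|V^\eps-V\|_{H^1}^2$.

\subsection{Main analytical results}

According to \cite[Theorem~1.1]{HR}, if $p>2$ and $N^\ini\in W^{1,p}(\T^2)$ is a
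probability density, then \eqref{e:limit} has a unique maximal solution that is
continuous in $L^1$ and weakly continuous in $W^{1,p}$. Its lifespan is bounded
below on bounded sets of $W^{1,p}$. We first remove the restriction on time.

\begin{theorem}[Global strong solutions]\label{th:global}
This maximal solution is global. If $N^\ini$ is smooth and positive, then $N$ and
$\rho$ are smooth and positive for all $t\ge0$.
\end{theorem}

We call \emph{admissible} a probability density on $\T^3\times\R^3$ that is
smooth and, together with its derivatives, rapidly decreasing in $v$. For each
$\eps$, an admissible datum generates a unique global smooth solution of
\eqref{e:VFP}--\eqref{e:Poisson}; see Appendix~\ref{s:app}. Our main result is
the following.

\begin{theorem}[Unprepared data]\label{th:main}
Let $0\le\alpha<1$. Let $f^\ini$ be admissible and assume that
$N^\ini=\iint f^\ini dz\,dv$ is positive on $\T^2$. Let $f^\eps$ start from
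$f^\ini$ and let $N$ start from $N^\ini$. For every $T>0$ there exist $C,c>0$
such that, for all $\eps\in(0,1)$ and $t\in[0,T]$,
\begin{equation}\label{e:main}
\cH^\eps(t)\le C\left(e^{-ct/\eps^{1-\alpha}}+\eps^{1-\alpha}\right).
\end{equation}
Moreover, with $N^\eps=\int n^\eps dz$,
\begin{equation}\label{e:rates}
\|f^\eps-\rho M\|_{L^2(0,T;L^1)}+\|V^\eps-V\|_{L^2(0,T;H^1)}
+\|N^\eps-N\|_{L^\infty(0,T;L^1)}\le C\,\eps^{\frac{1-\alpha}2}.
\end{equation}
If $\int f^\ini dv\ne\rho(0,\cdot)$, the first norm in \eqref{e:rates} is also
bounded below by $c\,\eps^{(1-\alpha)/2}$.
\end{theorem}

No smallness is required of $f^\ini$, $\un$, $1/\delta$ or $T$, and $f^\ini$ may
vanish on open sets. The range includes $\alpha=0$. In \cite[Section~2.1]{HR}
this is the value obtained for ions, and the one suggested as most relevant for
electrons.

For prepared data the whole range of collision frequencies is allowed. Define
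\[
D^\eps=\iint\frac{|vf^\eps+\nabla_vf^\eps|^2}{f^\eps}\,dx\,dv .
\]

\begin{theorem}[Prepared data]\label{th:prepared}
Let $|\alpha|<1$ and let $N$ be a smooth positive solution of \eqref{e:limit}.
Let $f^\eps$ start from admissible data, possibly depending on $\eps$, with
$\sup_\eps\cH^\eps(0)<\infty$. For every $T>0$ there exists $C$ such that
\[
\sup_{[0,T]}\cH^\eps+\frac1{\eps^{1+\alpha}}\int_0^TD^\eps dt
\le C\left(\cH^\eps(0)+\eps^{1-|\alpha|}\right),\qquad0<\eps<1 .
\]
\end{theorem}

The exponent in \eqref{e:rates} is the one found in \cite[Theorem~1.4]{HR} for a
prescribed field. That theorem compares $f^\eps$ with a Gibbs state built on
$N^\eps$, and $N^\eps$ is only shown to converge weakly, along a subsequence and
without a rate \cite[Theorem~1.3]{HR}. Here the field is self-consistent and the
comparison is with the solution of the reduced model. On the other hand, those
linear theorems allow rough data and unprepared data when $\alpha<0$, and the
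former is stated in a stronger norm. They are not contained in ours.

The closest nonlinear result is due to Bostan and Vu \cite[Theorem~2.1]{BV3}; see
also \cite{BV2,Vu}. They consider weak solutions on $\R^3$, with $\alpha=0$ and
general curved magnetic fields. Assuming that a regular solution of the limit
system exists, they bound the relative free energy by
$e^{Ct}(\cH^\eps(0)+C\sqrt\eps)$. This gives convergence when $\cH^\eps(0)\to0$,
that is, when the datum is already asymptotically Maxwellian in velocity and of
Boltzmann-Gibbs type along each line. The identity behind
Theorem~\ref{th:prepared} is theirs, adapted to the torus and to both couplings.
We use it with $\eps$ in place of $\sqrt\eps$ at $\alpha=0$. For
Theorem~\ref{th:main}, where $\cH^\eps(0)$ is of order one, such an estimate gives
no information by itself. To our knowledge the nonlinear limit had not been
established for unprepared data.

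Different regimes are studied in \cite{Herda}, which treats the diffusive scaling
$\alpha=1$, and in \cite{HR2,Bla,LN,Zhong}, which treat unmagnetized plasmas.

\subsection*{Structure of the paper}
Section~\ref{s:heur} explains the mechanism of the proof. Section~\ref{s:WP}
contains the elliptic estimates and the proof of Theorem~\ref{th:global}.
Theorems~\ref{th:prepared} and~\ref{th:main} are proved in Section~\ref{s:limit}.
Section~\ref{s:persp} lists what remains open, and Appendix~\ref{s:app} deals
with the Cauchy problem at fixed $\eps$. We write $\|\cdot\|_q$ for the norm of
$L^q(\T^3)$. Constants $C,c>0$ may depend on the data and on $T$, but not on
$\eps$ except in the appendix.

\section{Heuristic considerations}\label{s:heur}

This section only motivates the proofs. For $\alpha\ge0$, velocities relax in a
time $\eps^{1+\alpha}$, each field line relaxes in a time
\[
\eta=\eps\nu=\eps^{1-\alpha},
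\]
and the drift acts in a time of order one. Among distributions with line masses
$N^\ini$, the state $\rho(0,\cdot)M$ minimizes the free energy, and $\cH^\eps(0)$
is the excess. We must show that this excess is dissipated before the drift acts.

There are two obstacles. First, the maximum principle for \eqref{e:VFP} allows
growth like $\exp(3t/\eps^{1+\alpha})$, so it does not control the layer. Second,
although particles move only a distance of order $\eta$ across the field during
the layer, this alone keeps $N^\eps$ close to $N^\ini$ only in a weak topology.
Oscillations of $N^\eps$ could store an amount of entropy of order one.

We remove both obstacles by comparing $f^\eps$ with a \emph{frozen} solution,
which feels the same electric field but does not move across field lines. The
comparison is closed by a loop of three estimates. If the density is bounded by
$L$, then the true and frozen densities are uniformly close. The line masses are
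then bounded, so the field is $O(\ln L)$. Finally, one-dimensional smoothing
bounds the frozen density by $O((\ln L)^3)$, which is much smaller than $L$. With
these bounds in hand, the frozen solution relaxes by a hypocoercive estimate that
needs no smallness.

\section{Well-posedness of asymptotic models}\label{s:WP}

\subsection{The Poisson equation}

For heavy species, $V[n]$ is the minimizer of the strictly convex functional
$\frac{\delta^2}2\|\nabla V\|_2^2-\int nV+\ln\int e^V$ among zero-mean functions;
see \cite{Bou91}. We shall use the following bounds for both species.

\begin{lemma}\label{l:ell}
Let $n,\bar n$ be bounded probability densities and set $U=V[n]-V[\bar n]$.
\begin{enumerate}
\item[(i)] Both $\delta^2\|\nabla U\|_2^2$ and $\cW(n|\bar n)$ are at most
$\int(n-\bar n)U$. Consequently
\[
\|U\|_{H^1}\le C\|n-\bar n\|_{H^{-1}},\qquad\cW(n|\bar n)\le C\|n-\bar n\|_2^2.
\]
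\item[(ii)] If $\int_\T n\,dz\le A$ on $\T^2$, then
\[
\|V[n]\|_\infty+\|b[n]\|_\infty\le C_A,\quad
\|\nabla V[n]\|_\infty\le C_A\ln(e+\|n\|_\infty),\quad
\|\nabla^2V[n]\|_8\le C_A\|n\|_\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Testing the difference of the two equations with $U$ gives
\[
\int(n-\bar n)U=\delta^2\|\nabla U\|_2^2+\int(b[n]-b[\bar n])U.
\]
The last term vanishes for light species. For heavy species it is the sum of the
two relative entropies of $b[n]$ and $b[\bar n]$. This proves (i).

The Green function $\Phi$ of $-\delta^2\Delta$ on $\T^3$ satisfies
$-C\le\Phi(y)\le C|y|^{-1}$ and $|\nabla\Phi(y)|\le C|y|^{-2}$. Bounding
$|y|^{-1}$ by $|y_\perp|^{-1}$ gives $\Phi*n\le CA$. Since $\Phi*b[n]\ge-C$, we get
$V[n]\le C_A$. For heavy species, $\int e^V\ge1$ by Jensen's inequality, so
$b[n]\le e^V\le C_A$. The lower bound on $V[n]$ follows. Next, splitting the
convolution at $|y_\perp|=r\le1/e$,
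\[
|\nabla\Phi*n|\le Cr\|n\|_\infty+CA\ln(1/r),
\]
and we take $r=(e+\|n\|_\infty)^{-1}$. The last bound is the Calder\'on-Zygmund
inequality, since $\|n\|_\infty\ge1$.
\end{proof}

Suppose that $n$ and $\bar n$ depend smoothly on time. Set
$\zeta=\ln(b[n]/b[\bar n])$ for heavy species and $\zeta=0$ for light species.
Then
\begin{equation}\label{e:dW}
\frac d{dt}\cW(n|\bar n)=\int U\,\d_t(n-\bar n)-\int\d_tb[\bar n]\,(e^\zeta-1-\zeta).
\end{equation}
For light species this is immediate. For heavy species $U-\zeta$ is constant in
$x$, and \eqref{e:dW} follows by adding
\begin{align*}
\frac d{dt}\frac{\delta^2}2\|\nabla U\|_2^2
&=\int U\d_t(n-\bar n)-\int\zeta\,\d_t(b[n]-b[\bar n]),\\
\frac d{dt}\int b[n]\zeta&=\int\zeta\,\d_tb[n]-\int e^\zeta\d_tb[\bar n],
\end{align*}
and using $\int\d_tb[\bar n]=0$.

\subsection{Existence of global solutions}

The argument follows the classical one for the Euler equations \cite{BKM}.

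\begin{proof}[Proof of Theorem~\ref{th:global}]
The local solution has a bounded potential and a Lipschitz, divergence-free drift
\cite[Section~3]{HR}. Hence $N$ keeps the upper and lower bounds of $N^\ini$.
Since $\int\rho\,dz=N$, Lemma~\ref{l:ell}(ii) bounds $V$ uniformly in time. This
bounds $\rho=Ne^{\tV-V}$, and then $\nabla V$ by the same lemma. With
$\beta=1-2/p$ we deduce
$\|\rho-b[\rho]\|_{C^\beta}\le C(1+\|N\|_{W^{1,p}})$. The logarithmic estimate
for singular integrals now gives
\[
\|\nabla^2V\|_\infty\le C\ln(e+\|N\|_{W^{1,p}}).
\]
Let $\langle\cdot\rangle$ denote the average in $z$ with weight $e^{\tV-V}$. For
perpendicular derivatives,
\[
\nabla^2\tV=\langle\nabla^2V\rangle-\langle\nabla V\otimes\nabla V\rangle
+\langle\nabla V\rangle\otimes\langle\nabla V\rangle,
\]
so $\nabla^2\tV$ obeys the same bound. Therefore $Y=e+\|N\|_{W^{1,p}}$ satisfies
$Y(t)\le Y(0)+C\int_0^tY\ln Y$. It cannot blow up, and the solution is global.

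Now let $N^\ini$ be smooth. If $N$ is bounded in $C^{i,\beta}$ on $[0,T]$,
Schauder estimates bound $V$ in $C^{i+2,\beta}$. The flow of the drift, and hence
$N$, is then bounded in $C^{i+1,\beta}$. This gives regularity in space by
induction. The linearization of the equation for $V$ at fixed $N$ is
$-\delta^2\Delta$ plus a nonnegative symmetric operator of order zero, so it is
invertible on zero-mean functions. By the implicit function theorem, $V$ depends
smoothly on $(N,\un)$. Regularity in time then follows from the transport
equation.
\end{proof}

\section{Mathematical justification of the limiting process}\label{s:limit}

We fix $T\ge1$ and omit the superscript $\eps$ on $f,n,D,\cH$. The letter $V$
denotes the limiting potential.

\subsection{A priori estimates}

The moments $j=\int vf\,dv$ and $\Pi=\int v\otimes vf\,dv$ satisfy
\begin{equation}\label{e:moments}
\eps\d_tn+\Div j=0,\qquad
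\eps\d_tj+\Div\Pi+n\nabla V^\eps+\frac\sigma\eps j^\perp+\nu j=0,
\end{equation}
and the entropy balance reads
\begin{equation}\label{e:ent}
\frac d{dt}\iint f\ln\frac fM+\frac\nu\eps D=-\frac1\eps\int j\cdot\nabla V^\eps .
\end{equation}
Let $\bar n=\un$ for light species and $\bar n=1$ for heavy species, so that
$V[\bar n]=0$. By \eqref{e:dW}, the free energy
$\cF=\iint f\ln(f/M)+\cW(n|\bar n)$ satisfies
\[
\frac{d\cF}{dt}+\frac\nu\eps D=-\int V^\eps\d_t\bar n\le C\sqrt\cF .
\]
The entropy controls the kinetic energy. Also $1+\cF$ and $1+\cH$ are comparable,
because the limiting solution is smooth and positive. Hence, on $[0,T]$,
\begin{equation}\label{e:apriori}
\cF+\cH+\iint|v|^2f+\frac\nu\eps\int_0^TD\,dt\le C,
\end{equation}
with $C$ depending on the kinetic datum only through an upper bound for $\cH(0)$.

The variational characterization of entropy and the Gaussian logarithmic Sobolev
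inequality give
\begin{equation}\label{e:LSI}
\int\frac{|j|^2}n\le2\iint f\ln\frac f{nM}\le\min(D,2\cH).
\end{equation}
Since $\rho\ge c$, we have $\int n\ln(n/\rho)\le C\|n-\rho\|_2^2$. Together with
Lemma~\ref{l:ell}(i), this yields
\begin{equation}\label{e:HD}
\cH\le\tfrac12D+C\|n-\rho\|_2^2 .
\end{equation}

\subsection{Relative free energy}

The computation below follows \cite{BV3}. It belongs to the modulated energy
method \cite{Bre}, which was applied to Boltzmannian electrons in \cite{HK}.

\begin{proposition}\label{p:rel}
Let $|\alpha|<1$. There is a functional $\cH^*$ with
$\frac12\cH\le\cH^*\le\frac32\cH+C\eps^2$ such that, on $[0,T]$,
\begin{equation}\label{e:rel}
\frac{d\cH^*}{dt}+\frac\nu{2\eps}D\le C\cH^*+C\eps^{1-|\alpha|}.
\end{equation}
\end{proposition}

\begin{proof}
The function $k=\ln\rho+V=\ln N+\tV$ does not depend on $z$. Let $\d_z^{-1}$ be
the zero-mean primitive in $z$, and define a smooth vector field $u$ by
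\[
u_\perp=\sigma\nabla^\perp k,\qquad
u_z=-\rho^{-1}\d_z^{-1}\big(\d_t\rho+\Div_{x_\perp}(\rho u_\perp)\big).
\]
The argument of $\d_z^{-1}$ has zero mean in $z$, by \eqref{e:limit} and
$\Div\nabla^\perp N=0$. We have $\d_t\rho+\Div(\rho u)=0$ and $u\cdot\nabla k=0$.
Therefore
\begin{equation}\label{e:logrho}
\d_t\ln\rho=u\cdot\nabla V-\Div u .
\end{equation}
Write $U=V^\eps-V$ and $b=b[\rho]$, and let $\zeta$ be associated with $(n,\rho)$
as in \eqref{e:dW}. From \eqref{e:dW} and \eqref{e:ent},
\[
\frac{d\cH}{dt}+\frac\nu\eps D=-\frac1\eps\int j\cdot\nabla k-\int n\,\d_t\ln\rho
-\int\rho u\cdot\nabla U-\int\d_tb\,(e^\zeta-1-\zeta).
\]
Since $\sigma j^\perp\cdot u=j\cdot\nabla k$, testing the momentum equation with
$u$ gives
\[
-\frac1\eps\int j\cdot\nabla k
=\int u\cdot\big(\eps\d_tj+\nu j+\Div(\Pi-nI)\big)
-\int n\Div u+\int nu\cdot\nabla V^\eps .
\]
We insert this and \eqref{e:logrho}. The terms $\int n\Div u$ cancel, and the
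terms involving potentials add up to $\int(n-\rho)u\cdot\nabla U$. We then write
$n-\rho=-\delta^2\Delta U+b(e^\zeta-1)$ and integrate by parts, which gives
\begin{align*}
\frac d{dt}\Big(\cH-\eps\int u\cdot j\Big)+\frac\nu\eps D
={}&\int(\nu u-\eps\d_tu)\cdot j-\int\nabla u:(\Pi-nI)\\
&+\delta^2\int\nabla u:\big(\nabla U\otimes\nabla U-\tfrac12|\nabla U|^2I\big)\\
&-\int\big(\d_tb+\Div(bu)\big)(e^\zeta-1-\zeta).
\end{align*}
Note that $\Pi-nI=\int v\otimes(vf+\nabla_vf)\,dv$. By \eqref{e:apriori} and
\eqref{e:LSI}, the first line of the right-hand side is at most
\[
C(1+\nu)\sqrt D\le\frac\nu{2\eps}D+C\eps(\nu+\nu^{-1})
\le\frac\nu{2\eps}D+C\eps^{1-|\alpha|}.
\]
The second line is at most $C\cH$.

The third line occurs only for heavy species, where $b\ge c$. For all real
$\zeta$,
\[
0\le e^\zeta-1-\zeta\le C(\zeta e^\zeta-e^\zeta+1)+C(\zeta+1)_-^2 .
\]
The integral of the first term on the right is at most
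$C\int b[n]\ln(b[n]/b)\le C\cH$. For the second, observe that the set
$\Omega=\{\zeta\ge-1\}$ carries a mass at least $1-e^{-1}$ for $b[n]$. Since
$\int b[n]\ln b[n]\le\cF\le C$, it follows that $|\Omega|\ge c$. The function
$(\zeta+1)_-$ vanishes on $\Omega$, so the Poincar\'e inequality gives
$\|(\zeta+1)_-\|_2^2\le C\|\nabla U\|_2^2\le C\cH$.

Finally, \eqref{e:LSI} gives $\eps|\int u\cdot j|\le\frac12\cH+C_1\eps^2$. We take
$\cH^*=\cH-\eps\int u\cdot j+C_1\eps^2$.
\end{proof}

Theorem~\ref{th:prepared} follows from \eqref{e:rel} and Gronwall's lemma.

\subsection{Uniform bounds in the initial layer}

From now on we work under the assumptions of Theorem~\ref{th:main}, so that
$\nu\ge1$. We use the time variable
\[
s=t/\eta,\qquad0\le s\le s_*:=\eta^{-1/4},
\]
and regard $E=-\nabla V^\eps$ as a given smooth function of $(s,x)$. For
$\theta\in[0,1]$, consider the linear equation
\begin{equation}\label{e:theta}
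\d_sg+\nu\,(\Theta v)\cdot\nabla_xg+\nu E\cdot\nabla_vg
=\nu^2\Div_v(\Lambda v\,g+\nabla_vg),
\end{equation}
where $\Theta=\mathrm{diag}(\theta,\theta,1)$ and
$\Lambda v=v+\sigma\eta^{-1}v^\perp$. For $\theta=1$ this is \eqref{e:VFP}. For
$\theta=0$ the position $x_\perp$ is a parameter, and $G=\int g\,dv_\perp$ solves
the frozen equation
\begin{equation}\label{e:frozen}
\d_sG+\nu w\,\d_zG+\nu E_z\,\d_wG=\nu^2\d_w(wG+\d_wG).
\end{equation}

Let $\Gamma(v)$ be the probability density proportional to
$\langle v\rangle^{-12}$, where $\langle v\rangle^2=1+|v|^2$. The function
$\varphi=f^\ini/\Gamma$ and its $x$-gradient are bounded. We denote by $n_\theta$
and $m_\theta$ the spatial densities of the solutions of \eqref{e:theta} with data
$f^\ini$ and $\Gamma$, respectively. Thus
\begin{equation}\label{e:nm}
n_1=n,\qquad\int_\T n_0\,dz=N^\ini,\qquad0\le n_\theta\le Cm_\theta .
\end{equation}

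The first lemma bounds frozen densities uniformly in time and in $\nu$. Its proof
uses densities shifted along the velocity, as in \cite{LP,Bou93,Bla}.

\begin{lemma}\label{l:1D}
If $|E|\le K$ on $[0,s_1]\times\T^3$ with $K\ge1$, then $m_0\le CK^3$ on the same
set.
\end{lemma}

\begin{proof}
Fix $x_\perp$ and let $G$ be the corresponding solution of \eqref{e:frozen}. It
has mass one and satisfies $G(0)\le C\langle w\rangle^{-2}$. Set
\[
p_a(s,z)=\int G(s,z-aw,w)\,dw,\qquad
\mathfrak m=\sup\{\|p_a(s)\|_{L^\infty(\T)}:\ 0\le a\le\nu^{-1},\ s\le s_1\}.
\]
The maximum principle with weight $\langle w\rangle^{-2}$ shows that
$\mathfrak m$ is finite.

Fix $s$ and $a_0\in[0,\nu^{-1}]$, and let
$a_\tau=\nu^{-1}-(\nu^{-1}-a_0)e^{-\nu^2\tau}\in[0,\nu^{-1}]$. As a function of
$r$, the coefficient $a=a_{s-r}$ solves $a'=\nu^2a-\nu$. Under the integral
defining $p_a$, the derivative $\d_w$ may be replaced by $a\d_z$. Hence
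$P(r)=p_{a_{s-r}}(r)$ satisfies
\begin{equation}\label{e:heat}
\d_rP+\nu a\,\d_zF=\nu^2a^2\d_z^2P,\qquad
F=\int(E_zG)(r,z-aw,w)\,dw,
\end{equation}
and $|F|\le K\mathfrak m$. Put $\Sigma_\tau=\nu^2\int_0^\tau a_r^2\,dr$,
$\tau_0=(4K)^{-2}$ and $\tau_*=\min(s,\tau_0)$. Duhamel's formula reads
\[
p_{a_0}(s)=e^{\Sigma_{\tau_*}\d_z^2}P(s-\tau_*)
-\int_0^{\tau_*}\nu a_\tau\,\d_ze^{\Sigma_\tau\d_z^2}F(s-\tau)\,d\tau .
\]
Since $\tau\mapsto a_\tau$ is concave and nonnegative,
$\Sigma_\tau\ge\tau\nu^2a_\tau^2/3$. The norm of $\d_ze^{\Sigma\d_z^2}$ on
$L^\infty$ is at most $(\pi\Sigma)^{-1/2}$. So the integral is bounded by
\[
K\mathfrak m\int_0^{\tau_0}\tau^{-1/2}d\tau=\frac{\mathfrak m}2.
\]
If $s\le\tau_0$, the first term is bounded by $\|P(0)\|_{L^\infty}\le C$.
Otherwise we use $\nu a_{\tau_0}\ge1-e^{-\tau_0}\ge\tau_0/2$, which gives
$\Sigma_{\tau_0}\ge\tau_0^3/12$. As $P$ has mass one, the first term is then at
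most $C\tau_0^{-3/2}\le CK^3$. Altogether $\mathfrak m\le CK^3+\mathfrak m/2$.
\end{proof}

The second lemma compares the true and frozen densities. We translate a whole
trajectory in space while keeping its velocity path fixed, and differentiate the
Girsanov density. This is a form of integration by parts on path space; see
\cite{Wang} for related shift formulas. The magnetic field does not enter the
weights so obtained, and it makes the perpendicular displacement small.

\begin{lemma}\label{l:shift}
Let $s_1\le s_*$ and suppose that $m_\theta\le L$ on $[0,s_1]\times\T^3$ for all
$\theta\in[0,1]$. Then, for $s\le s_1$ and $\theta\in[0,1]$,
\begin{equation}\label{e:shift}
\|\nabla n_\theta(s)\|_4\le C_L(1+s)^{1/2},\qquad
\|\d_\theta n_\theta(s)\|_4\le C_L\,\eta\,(1+s)^{3/2}.
\end{equation}
The same bounds hold for $m_\theta$.
\end{lemma}

\begin{proof}
By \eqref{e:nm} and Lemma~\ref{l:ell}(ii), we have
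$\|E\|_\infty+\|\nabla E\|_8\le C_L$ on $[0,s_1]$.

\emph{Representation.} Under a probability $\bQ$, let $v(0)$ have law $\Gamma$,
let $B$ be an independent Brownian motion in $\R^3$, and define
\[
dv=-\nu^2\Lambda v\,dr+\sqrt2\,\nu\,dB,\qquad y(r)=\nu\int_0^rv .
\]
These processes depend neither on $x$ nor on $\theta$. For $x\in\T^3$, set
$X_r=x+\Theta y(r)$ and
\[
R(\theta,x)=\exp\left(\frac1{\sqrt2}\int_0^sE(r,X_r)\cdot dB_r
-\frac14\int_0^s|E(r,X_r)|^2dr\right).
\]
Since $E$ is bounded, Girsanov's theorem \cite{KS} applies. It shows that
$d\bP=R\,dx\,d\bQ$ is a probability, under which
$\bar B_r=B_r-2^{-1/2}\int_0^rE$ is a Brownian motion and
\begin{equation}\label{e:SDE}
dX=\nu\Theta v\,dr,\qquad
dv=(\nu E(r,X)-\nu^2\Lambda v)\,dr+\sqrt2\,\nu\,d\bar B .
\end{equation}
The forward equation of \eqref{e:SDE} is \eqref{e:theta}. Thus $X_r$ has density
$m_\theta(r)$ under $\bP$, and for smooth $\chi$,
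\begin{equation}\label{e:rep}
\int n_\theta(s)\chi
=\int_{\T^3}\bE_\bQ\big[\varphi(x,v(0))\,R(\theta,x)\,\chi(x+\Theta y(s))\big]dx .
\end{equation}

\emph{Differentiation.} Since $E$ is smooth, $R$ is differentiable in
$(\theta,x)$ with values in $L^2(\bQ)$. We have $\nabla_xR=R\,\xi$ and
$\d_\theta R=R\,\tilde\xi$, where
\[
\xi_i=\frac1{\sqrt2}\int_0^s\d_iE(r,X_r)\cdot d\bar B_r,\qquad
\tilde\xi=\frac1{\sqrt2}\int_0^s(y_\perp(r)\cdot\nabla_{x_\perp})E(r,X_r)\cdot d\bar B_r .
\]
In \eqref{e:rep} we replace $\chi$ by $\nabla\chi$, or differentiate in $\theta$,
and then integrate by parts in $x$. This gives
\begin{equation}\label{e:ibp}
\begin{aligned}
\int\chi\,\nabla n_\theta(s)&=\bE_\bP\big[(\nabla_x\varphi+\varphi\xi)\,\chi(X_s)\big],\\
\int\chi\,\d_\theta n_\theta(s)
&=\bE_\bP\big[\big(\varphi\tilde\xi-y_\perp(s)\cdot(\nabla_x\varphi+\varphi\xi)_\perp\big)\,\chi(X_s)\big].
\end{aligned}
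\end{equation}

\emph{Bounds on the weights.} The matrix $e^{-\nu^2\Lambda r}$ is $e^{-\nu^2r}$
times a rotation. Variation of constants in \eqref{e:SDE} therefore bounds $|v(r)|$
by $|v(0)|+C_L/\nu$ plus the modulus of a centered Gaussian vector with covariance
at most $I$. Hence $\|v(r)\|_{L^8(\bP)}\le C_L$. Integrating \eqref{e:SDE}, we find
\[
\Lambda y(r)=\int_0^rE+\sqrt2\,\bar B_r-\nu^{-1}(v(r)-v(0)).
\]
On the perpendicular plane, $\Lambda^{-1}$ has norm at most $\eta$. Consequently
\[
\|y_\perp(r)\|_{L^8(\bP)}\le C_L\,\eta\,(1+r).
\]
Moreover $\|\nabla E(r,X_r)\|_{L^8(\bP)}\le L^{1/8}\|\nabla E(r)\|_8\le C_L$. The
Burkholder-Davis-Gundy, Minkowski and H\"older inequalities then give
\[
\|\xi\|_{L^8(\bP)}\le C_L\sqrt s,\qquad
\|\tilde\xi\|_{L^4(\bP)}\le C_L\,\eta\,(1+s)^{3/2}.
\]
Finally $\|\chi(X_s)\|_{L^{4/3}(\bP)}\le L^{3/4}\|\chi\|_{4/3}$, so
\eqref{e:shift} follows from \eqref{e:ibp} by duality. For $m_\theta$, take
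$\varphi=1$.
\end{proof}

We can now close the loop described in Section~\ref{s:heur}.

\begin{proposition}\label{p:layer}
There exists $\eps_0>0$ such that, for $\eps<\eps_0$ and $s\le s_*$,
\[
\|n_0(s)\|_\infty\le C,\qquad\|n(s)-n_0(s)\|_2\le C\eta\,(1+s)^{3/2}.
\]
\end{proposition}

\begin{proof}
Let $\mu(s)=\sup_\theta\|m_\theta(s)\|_\infty$, so that $\mu(0)=1$. For fixed
$\eps$, this function is bounded on $[0,s_*]$ by the maximum principle with weight
$\Gamma$. It is continuous, because $m_\theta$ is weakly continuous in $s$ and
Lemma~\ref{l:shift} gives equicontinuity in $(\theta,x)$.

Let $L\ge e$, and suppose that $\mu\le L$ on $[0,s_1]$ for some $s_1\le s_*$. We
combine Lemma~\ref{l:shift} with the Gagliardo-Nirenberg inequality
$\|g\|_\infty\le C\|g\|_4^{1/4}\|g\|_{W^{1,4}}^{3/4}$. On $[0,s_1]$ this gives
\[
\|n_\theta-n_0\|_\infty+\|m_\theta-m_0\|_\infty
\le C_L\,\eta^{1/4}(1+s)^{3/4}\le C_L\,\eta^{1/16}.
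\]
The right-hand side is at most $1$ when $\eps<\eps_0(L)$. By \eqref{e:nm} we then
have $\int n\,dz\le\max N^\ini+1$ and $n\le CL$. Lemma~\ref{l:ell}(ii) gives
$\|E\|_\infty\le C\ln L$, where now $C$ is independent of $L$. By
Lemma~\ref{l:1D},
\[
\mu\le C(\ln L)^3+1\qquad\text{on }[0,s_1].
\]
Fix $L$ so large that the right-hand side is at most $L/2$. By continuity,
$\mu\le L$ on all of $[0,s_*]$. The two claims follow from \eqref{e:nm} and
\eqref{e:shift}.
\end{proof}

\subsection{Anisotropic hypocoercive estimates}

We now show that the frozen solution converges to $\rho^\ini=\rho(0,\cdot)$. We
correct its free energy by pairing the parallel current with a primitive of the
density, in the spirit of Dolbeault, Mouhot and Schmeiser \cite{DMS}. The primitive
is weighted by the \emph{current} potential. This choice produces an exact square,
and is the reason why no smallness is needed.

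\begin{proposition}\label{p:hypo}
For $\eps<\eps_0$ and $s\le s_*$,
\[
\|n_0(s)-\rho^\ini\|_2^2\le Ce^{-cs}+C\eta^2(1+s)^3 .
\]
\end{proposition}

\begin{proof}
Let $G$ solve \eqref{e:frozen} with datum $\int f^\ini dv_\perp$. Its moments of
order $0,1,2$ in $w$ are denoted by $n_0,j_0,\Pi_0$. They satisfy
\begin{equation}\label{e:mom0}
\d_sn_0+\nu\d_zj_0=0,\qquad\d_sj_0+\nu\d_z\Pi_0-\nu n_0E_z+\nu^2j_0=0 .
\end{equation}
In this proof, $V[\cdot]$ and $\cW$ are computed with the background frozen at
$t=0$. Set
\[
V^\ini=V[\rho^\ini],\qquad V_0=V[n_0],\qquad
\rho_0=N^\ini e^{\tV_0-V_0},\qquad h=n_0-\rho_0,
\]
where $\tV_0=-\ln\int e^{-V_0}dz$. Then $\int h\,dz=0$. By
Proposition~\ref{p:layer} and Lemma~\ref{l:ell}, the functions
$n_0,V_0,\nabla V_0,\rho_0$ are uniformly bounded, and
\[
\omega:=\|E+\nabla V_0\|_2\le C\|n-n_0\|_2+C\eta s\le C\eta(1+s)^{3/2}.
\]
The term $C\eta s$ accounts for the variation of $\un$.

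\emph{Step 1: $h$ measures the distance to equilibrium.} The densities $\rho_0$
and $\rho^\ini$ have the same line masses. Hence
\[
\int(\rho_0-\rho^\ini)(V_0-V^\ini)
=-\int(\rho_0-\rho^\ini)\ln\frac{\rho_0}{\rho^\ini}\le0 .
\]
By Lemma~\ref{l:ell}(i), it follows that
$\delta^2\|\nabla(V_0-V^\ini)\|_2^2\le\int h\,(V_0-V^\ini)$. Thus
$\|V_0-V^\ini\|_2$ is bounded both by $C\|h\|_2$ and by $C\|n_0-\rho^\ini\|_2$.
Since the potentials are bounded, $\|\rho_0-\rho^\ini\|_2\le C\|V_0-V^\ini\|_2$.
We conclude that
\begin{equation}\label{e:equiv}
c\|h\|_2\le\|n_0-\rho^\ini\|_2\le C\|h\|_2 .
\end{equation}

\emph{Step 2: free energy.} Let $M_1$ be the standard Gaussian density on $\R$.
Define
\[
\cK=\iint G\ln\frac G{\rho^\ini M_1}+\cW(n_0|\rho^\ini),\qquad
\mathfrak d=\int\frac{|wG+\d_wG|^2}G\,dw,\qquad\cD=\int\mathfrak d\,dx .
\]
The densities $n_0$ and $\rho^\ini$ are bounded above, and $\rho^\ini$ is bounded
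below. The arguments for \eqref{e:LSI} and \eqref{e:HD}, combined with
\eqref{e:equiv}, give
\begin{equation}\label{e:K}
\|j_0\|_2^2\le C\min(\cD,\cK),\qquad
c\|n_0-\rho^\ini\|_2^2\le\cK\le C(\cD+\|h\|_2^2).
\end{equation}
Since $\ln\rho^\ini+V^\ini$ does not depend on $z$, equations \eqref{e:frozen}
and \eqref{e:dW} yield
\begin{equation}\label{e:dK}
\frac{d\cK}{ds}=-\nu^2\cD+\nu\int j_0(E_z+\d_zV_0)\le-\frac{\nu^2}2\cD+C\omega^2 .
\end{equation}

\emph{Step 3: the corrector.} Set
\[
\psi=e^{V_0}\,\d_z^{-1}h,\qquad\cC=\frac1\nu\int j_0\psi .
\]
We have $\|\psi\|_\infty+\|\d_z\psi\|_\infty\le C$ and
$\|\psi\|_2+\|\d_z\psi\|_2\le C\|h\|_2$. In particular $|\cC|\le C\cK$, by
\eqref{e:equiv} and \eqref{e:K}. The product $\rho_0e^{V_0}$ is independent of
$z$, so
\[
\int n_0(\d_z\psi-\psi\,\d_zV_0)=\int n_0e^{V_0}h=\int e^{V_0}h^2 .
\]
Using this identity in \eqref{e:mom0}, we obtain
\begin{align*}
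\frac{d\cC}{ds}=\int e^{V_0}h^2&+\int(\Pi_0-n_0)\d_z\psi+\int n_0(E_z+\d_zV_0)\psi\\
&-\nu\int j_0\psi+\frac1\nu\int j_0\,\d_s\psi .
\end{align*}
We bound the last four terms in turn.

Since $\Pi_0-n_0=\int w(wG+\d_wG)\,dw$, we have
$|\Pi_0-n_0|\le\sqrt{\Pi_0\mathfrak d}$. This implies
$|\Pi_0-n_0|\le2\sqrt{n_0\mathfrak d}+\mathfrak d$. The first term is therefore
bounded by $C\sqrt\cD\,\|h\|_2+C\cD$. The second is bounded by $C\omega\|h\|_2$,
and the third by $C\nu\sqrt\cD\,\|h\|_2$.

For the fourth, Lemma~\ref{l:ell}(i) applied to difference quotients gives
$\|\d_sV_0\|_2\le C\nu\|j_0\|_2$. The same bound follows for $\d_s\rho_0$. Now
\[
\d_s\psi=\psi\,\d_sV_0
-e^{V_0}\Big(\nu j_0-\nu\int_\T j_0\,dz+\d_z^{-1}\d_s\rho_0\Big),
\]
so $\|\d_s\psi\|_2\le C\nu\|j_0\|_2$, and the fourth term is bounded by $C\cD$.

As $\nu\ge1$, Young's inequality yields
\begin{equation}\label{e:dC}
\frac{d\cC}{ds}\ge c\|h\|_2^2-C\nu^2\cD-C\omega^2 .
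\end{equation}

\emph{Step 4: decay.} For a small $\kappa>0$ independent of $\eps$, the functional
$\cK-\kappa\cC$ is equivalent to $\cK$. By \eqref{e:K}, \eqref{e:dK} and
\eqref{e:dC},
\[
\frac d{ds}(\cK-\kappa\cC)\le-c(\cD+\|h\|_2^2)+C\omega^2
\le-c'(\cK-\kappa\cC)+C\eta^2(1+s)^3 .
\]
Since $\cK(0)\le C$, we conclude by Gronwall's lemma and \eqref{e:K}.
\end{proof}

\subsection{Convergence rates}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $\eps$ bounded away from zero, the upper bounds follow from
\eqref{e:apriori}. We may thus assume that $\eps$ is small.

For $t=\eta s$ with $s\le s_*$, we have
$\|\rho(t)-\rho^\ini\|_\infty\le C\eta s$ and $\eta^2(1+s)^3\le C\eta$.
Propositions~\ref{p:layer} and~\ref{p:hypo} therefore give
\[
\|n-\rho\|_2^2\le C(e^{-cs}+\eta).
\]
In the variable $s$, and since $\nu\ge1$, inequality \eqref{e:rel} implies
\[
\frac{d\cH^*}{ds}+\frac12D\le C\eta\,\cH^*+C\eta^2 .
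\]
By \eqref{e:HD}, $\frac12D\ge\frac23\cH^*-C\eps^2-C\|n-\rho\|_2^2$. Hence, for
small $\eps$,
\[
\frac{d\cH^*}{ds}+\frac12\cH^*\le C(e^{-cs}+\eta),\qquad s\le s_* .
\]
After decreasing $c$, this proves \eqref{e:main} for $t\le t_*:=\eta^{3/4}$. It
also shows that $\cH^*(t_*)\le C\eta$. Applying Gronwall's lemma to \eqref{e:rel}
from time $t_*$, we get $\cH\le C\eta$ on $[t_*,T]$. Thus \eqref{e:main} holds on
$[0,T]$.

Integrating \eqref{e:main} in time bounds the first two norms in \eqref{e:rates}.
For the third, Pinsker's inequality suffices on $[t_*,T]$. On $[0,t_*]$,
Proposition~\ref{p:layer} and \eqref{e:nm} give
\[
\|N^\eps-N\|_{L^1}\le\|n-n_0\|_1+Ct\le C\eta^{5/8}.
\]

Finally, suppose that $n(0)\ne\rho^\ini$. Choose a smooth $\chi$ with
$\int(n(0)-\rho^\ini)\chi=1$. By \eqref{e:moments}, \eqref{e:apriori} and
\eqref{e:LSI},
\[
\Big|\int(n(t)-n(0))\chi\Big|\le\frac C\eps\int_0^t\sqrt D\le C\sqrt{t/\eta}.
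\]
Hence $\|f(t)-\rho(t)M\|_{L^1}\ge c$ for $t\le c\eta$, which proves the lower
bound.
\end{proof}

\section{Extensions and perspectives}\label{s:persp}

\subsubsection*{Unprepared data with vanishing collision frequency}
We have not proved Theorem~\ref{th:main} for $\alpha<0$. The layer is then almost
collisionless, and the constants in Lemma~\ref{l:1D} and Proposition~\ref{p:hypo}
degenerate. Heuristically, particles drift by $\eps/\nu$ during the layer, while
the method of Lemma~\ref{l:shift} gives regularity at best at scale $\nu$. These
lengths coincide at $\alpha=-1/2$, so a different argument seems necessary below
that value.

\subsubsection*{Rough data}
Smoothness and positivity of $N^\ini$ are used in Proposition~\ref{p:rel}, where
$\nabla^\perp\ln N$ must be Lipschitz. We do not know whether the nonlinear limit
holds for all data of finite free energy.

\subsubsection*{Non-constant magnetic fields}
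Lemma~\ref{l:shift} relies on the invariance of the magnetic force under spatial
translations. For the curved fields of \cite{BV3}, the case of unprepared data
remains open.

\appendix

\section{The Cauchy problem at fixed $\eps$}\label{s:app}

On $\R^3$ and without magnetic field, global regularity is due to Bouchut
\cite{Bou93}, who built on Lions and Perthame \cite{LP}. We adapt their approach
to our setting. Here $\nu>0$ is arbitrary and constants may depend on $\eps$.

\begin{proposition}
For every admissible datum, \eqref{e:VFP}--\eqref{e:Poisson} has a unique global
solution that is smooth and rapidly decreasing in $v$ with all its derivatives,
locally uniformly in time.
\end{proposition}

\begin{proof}
We use the form \eqref{e:theta} with $\theta=1$. Local existence and uniqueness
follow from the usual iteration in weighted Sobolev spaces, as in \cite{Deg}. Work
on a compact interval $[0,s_1]$ of existence, with $s_1$ bounded, and put
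$K=1+\sup_{[0,s_1]}\|E\|_\infty$. For $\lambda$ large and independent of $K$, the
function $e^{\lambda s}\langle v/K\rangle^{-\ell}$ is a supersolution. Therefore
\begin{equation}\label{e:tail}
f\le C_\ell\langle v/K\rangle^{-\ell}\qquad\text{for all }\ell\ge0,
\end{equation}
with $C_\ell$ independent of $K$.

A bound on $K$ allows continuation. Indeed, in the energy estimate for
$\langle v\rangle^\ell f$ in $L^2_vH^i_x$, we integrate the force term by parts in
$v$ and use the diffusion. What remains is the norm of
$\langle v\rangle^\ell Ef$, and
\[
\|Ef(\cdot,v)\|_{H^i}\le C\|E\|_\infty\|f(\cdot,v)\|_{H^i}
+C\|E\|_{H^i}\|f(\cdot,v)\|_\infty .
\]
Since $n$ is bounded by \eqref{e:tail}, elliptic regularity gives
$\|E\|_{H^i}\le C_K(1+\|n\|_{H^i})$. The resulting differential inequality is
linear. Derivatives in $v$ are then bounded by induction.

It remains to bound $K$. The free energy bounds $\iint|v|^2f$, and \eqref{e:tail}
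bounds $\|f\|_{L^\infty}$. Hence $\|n\|_{5/3}\le C$. As in Lemma~\ref{l:ell}, this
bounds $\Phi*n$ and $b[n]$. By Sobolev embedding, $\|E\|_{15/4}\le C$.

Fix $s\le s_1$ and set $a_\tau=\nu\int_0^\tau e^{-\nu^2\Lambda r}dr$. Then
$a_\tau=\nu\tau(I+O(\tau))$ for $\tau\le\tau_0$, where $\tau_0\le1$ is small and
independent of $K$. Define
\[
p_\tau(x)=\int f(s-\tau,x-a_\tau v,v)\,dv,\qquad
F_\tau(x)=\int(Ef)(s-\tau,x-a_\tau v,v)\,dv .
\]
The shift preserves the supremum and the kinetic energy, so
$\|p_\tau\|_{5/3}\le C$. Also $\|p_\tau\|_\infty\le CK^3$ by \eqref{e:tail}.
Changing variables and summing over periods, we have
\[
\int|E(s-\tau,x-a_\tau v)|^{15/4}\langle v/K\rangle^{-4}dv\le C(K+\tau^{-1})^3 .
\]
H\"older's inequality then gives
\begin{equation}\label{e:F}
|F_\tau|\le C(K+\tau^{-1})^{4/5}\,p_\tau^{11/15}.
\end{equation}

Let $\gamma_\tau$ be the periodized Gaussian with covariance
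$2\nu^2\int_0^\tau a_ra_r^{\mathsf T}dr$, which is comparable to $\tau^3I$. The
computation leading to \eqref{e:heat} gives, with $\tau_*=\min(s,\tau_0)$,
\[
n(s)=\gamma_{\tau_*}*p_{\tau_*}
-\nu\int_0^{\tau_*}\Div(a_\tau\,\gamma_\tau*F_\tau)\,d\tau .
\]
The first term is bounded, by the initial datum if $s\le\tau_0$ and by smoothing
otherwise. For $1<q<\infty$, the operator $\nabla\Delta^{-1}\Div$ is bounded on
$L^q$. Convolution with $\gamma_\tau$ maps $L^q$ to $L^\infty$ with norm at most
$C\tau^{-9/(2q)}$.

We use \eqref{e:F} with $q=75$ when $\tau\le\tau_1:=K^{-10/9}$, and with $q=25/11$
when $\tau>\tau_1$. This yields
\begin{align*}
\|E(s)\|_\infty&\le C+CK^{11/5}\int_0^{\tau_1}\tau^{7/50}d\tau
+C\int_{\tau_1}^1(K+\tau^{-1})^{4/5}\tau^{-49/50}d\tau\\
&\le C\big(1+K^{14/15}+K^{4/5}+K^{13/15}\big).
\end{align*}
Thus $K\le CK^{14/15}$, and the solution is global.
\end{proof}

\end{document}
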